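\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title[Unique path lifting in the lasso topology]
{A short proof of the unique path lifting criterion for the lasso topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{covering maps, lasso topology, unique path lifting}
\subjclass[2020]{Primary 55Q52; Secondary 57M10}

\begin{abstract}
Brodskiy, Dydak, Labuz, and Mitra proved that, for a normal subgroup $H$ of
$\pi_1(X,x_0)$ and the lasso topology on $\widetilde X_H$, three conditions are
equivalent: the projection $\widetilde X_H\to X$ lifts paths uniquely, $H$ is
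closed, and the projection maps $\pi_1(\widetilde X_H)$ isomorphically onto $H$.
We derive this from one calculation with cosets, which lists all continuous
lifts of a path or a disk. The calculation does not use normality, so the
theorem holds for every subgroup. It also shows that $\pi_1(\widetilde X_H)$ is
always isomorphic to the closure of $H$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Every subgroup $H$ of $\pi_1(X,x_0)$ gives rise to a set $\widetilde X_H$ of
classes of paths and to its endpoint projection
$p_H\colon\widetilde X_H\to X$. Over locally nice spaces this is how covering
maps are built \cite[pp.82--83]{Spa}. Over general spaces paths still lift, but
possibly in many ways, and the main obstacle to a theory of generalized
coverings such as that of Fischer and Zastrow \cite{FisZas} is deciding when
the lifts are unique.

\begin{definition}
A pointed map $p\colon (Y,y_0)\to (X,x_0)$ has the {\bf unique path lifting
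property} if each path starting at $x_0$ is the image under $p$ of exactly one
path starting at $y_0$.
\end{definition}

Brodskiy, Dydak, Labuz, and Mitra \cite{BDLM} put a topology on
$\widetilde X_H$ and on $\pi_1(X,x_0)$, now called the lasso topology, for which
that question has a complete answer. Their theorem \cite[Theorem 4.6]{BDLM}
(we refer to the arXiv version throughout) asserts that, for any space $X$ and
any normal $H$, the following are equivalent:
\begin{itemize}
\item[a.] $p_H$ has the unique path lifting property,
\item[b.] $H$ is closed in $\pi_1(X,x_0)$,
\item[c.] $\pi_1(p_H)$ is a monomorphism with image $H$.
\end{itemize}
Their proof makes $\pi_1(X,x_0)/H$ a topological group, lets it act on
$\widetilde X_H$, and shows that $(g,y)\mapsto (gy,y)$ is an embedding
\cite[3.6]{BDLM}. Two lifts then differ by a path in that group
\cite[4.3]{BDLM}, and it remains to study its separation properties and its
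components \cite[4.4, 4.5]{BDLM}. Later work such as \cite{PMA} quotes the
result, and we know of no other proof in print.

Our approach is to find all the lifts. Each lift of a path $\alpha$, continuous
or not, has the form $t\mapsto Hg_t[\alpha_t]$, where $\alpha_t(s)=\alpha(st)$
and $g_t\in\pi_1(X,x_0)$. It is continuous precisely when the coset
$\overline Hg_t$ of the closure of $H$ is constant, and the same goes for lifts
of disks (see \ref{MainLemma}). Existence of lifts, their uniqueness for closed
$H$, their non-uniqueness for all other $H$, and the lifting of null-homotopies
are instances of this one statement, whose proof is a few lines long. No
quotient group occurs, so $H$ may be any subgroup (see \ref{MainTheorem}).

The ingredients have a history. Identity \eqref{Whiskers} is what makes
Spanier's construction \cite[Theorem 13 on p.82]{Spa} a covering, and we use
connectedness as in the classical proof that lifts to a covering are unique.
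Formula \eqref{Closure} for $\overline H$ is \cite[4.7]{BDLM}. Brazas and Mitra
\cite[6.10, 6.11]{BraMit} compare a lift with the standard one by means of the
cosets $Hg_t$, working with the quotient of the compact-open topology. One could
also get b)$\implies$a) by making $X$ locally path-connected and mapping
$\widetilde X_H$ to a family of classical coverings, in the spirit of
\cite{FisZas} and \cite{ConPav}. What we add is that in the lasso topology the
coset condition is both necessary and sufficient for continuity. That yields
all the implications at once, with no auxiliary spaces and no covering theory.

The proof is contained in Sections \ref{SECTION Lasso} and
\ref{SECTION Lifts} and relies on no cited result. Section \ref{SECTION Peano}
applies the theorem to Peano covering maps.

\section{The lasso topology}\label{SECTION Lasso}

In this section we recall the definitions, writing them in terms of cosets.

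Throughout, $(X,x_0)$ is an arbitrary pointed space and $H$ is an arbitrary
subgroup of $\pi_1(X,x_0)$. The letters $a,b$ stand for homotopy classes
rel.\ endpoints of paths starting at $x_0$, the terminal point of $a$ is $a(1)$,
and juxtaposition means concatenation. For a subgroup $K$ of $\pi_1(X,x_0)$ put
$Ka=\{ka\mid k\in K\}$. Thus $Ka=Kb$ if and only if $a(1)=b(1)$ and
$ab^{-1}\in K$. The set of all $Ha$ is denoted by $\widetilde X_H$, its
base-point is $\widetilde x_0=H$, and the {\bf endpoint projection} is
$p_H(Ha)=a(1)$.

For an open cover $\UU$ of $X$, Spanier's group $\pi(\UU,x_0)$ is generated by
the classes $a[\lambda]a^{-1}$, where $\lambda$ is a loop at $a(1)$ lying in an
element of $\UU$. Conjugation permutes these generators, so $\pi(\UU,x_0)$ is
normal and
$$H_\UU:=H\cdot\pi(\UU,x_0)=\pi(\UU,x_0)\cdot H$$
is a subgroup of $\pi_1(X,x_0)$. If $\gamma$ and $\delta$ are paths in the same
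$V\in\UU$ going from $a(1)$ to a common point, then
\begin{equation}\label{Whiskers}
H_\UU\, a[\gamma]=H_\UU\, a[\delta],
\end{equation}
because $a[\gamma][\delta]^{-1}a^{-1}$ is one of the generators.

\begin{definition}\label{LassoDef}
The {\bf lasso topology} on $\widetilde X_H$ has as its basis the sets
$$B(Ha,\UU,V)=\{Hb\mid H_\UU\, b=H_\UU\, a[\gamma]
\text{ for some path }\gamma\text{ in }V\text{ starting at }a(1)\},$$
where $\UU$ is an open cover of $X$ and $a(1)\in V\in\UU$.
\end{definition}

In \cite[Section 3]{BDLM} the condition reads $Hb=Ha[\lambda][\gamma]$ with
$[\lambda]\in\pi(\UU,a(1))$. It is the same condition, as
$a\,\pi(\UU,a(1))=\pi(\UU,x_0)\,a$.

For fixed $\UU$ and $V$ the sets in \ref{LassoDef} are the classes of an
equivalence relation on $p_H^{-1}(V)$, and they shrink when $\UU$ is refined and
$V$ is made smaller. Hence they do form a basis, and those with a given center
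$Ha$ form a basis of neighborhoods of $Ha$. The covers $\{V,X\}$ show that $p_H$
is continuous.

The group $\pi_1(X,x_0)$ is topologized as a subspace of
$\widetilde X_{\{1\}}$. By \eqref{Whiskers} with $\delta$ constant, the basic
neighborhoods of $g$ in it are the cosets $\pi(\UU,x_0)g$. Such a coset meets
$H$ if and only if $g\in H_\UU$. Therefore the closure of $H$ is the subgroup
\begin{equation}\label{Closure}
\overline H=\bigcap_{\UU}H_\UU .
\end{equation}

\begin{example}[{\cite[4.10]{BDLM}}]
If $H\supset\pi(\UU,x_0)$ for some $\UU$, then $H=H_\UU$ is closed. This applies
to the kernel of the homomorphism induced by a map to a polyhedron (pull back
the open stars of vertices). The kernel of
$\pi_1(X,x_0)\to\check\pi_1(X,x_0)$ is an intersection of such kernels, so it is
closed too.
\end{example}

\section{Lifts of paths and disks}\label{SECTION Lifts}

Suppose $Z$ is the unit interval $I$ or the unit disk $D^2$ and
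$\varphi\colon (Z,z_0)\to (X,x_0)$ is a map. For $z\in Z$ put
$a_z=[\varphi\circ\omega]$, where $\omega$ is any path from $z_0$ to $z$. The
choice of $\omega$ does not matter as $Z$ is simply connected. The functions
$f\colon Z\to\widetilde X_H$ satisfying $p_H\circ f=\varphi$ are exactly those
of the form
$$f(z)=Hg_za_z,\qquad g_z\in\pi_1(X,x_0).$$
Indeed, if $f(z)=Hb$, take $g_z=ba_z^{-1}$. Choosing $g_z=1$ for all $z$ gives
the {\bf standard lift} of $\varphi$.

Here is the calculation on which everything rests:

\begin{lemma}\label{MainLemma}
The function $f(z)=Hg_za_z$ is continuous if and only if the coset
$\overline Hg_z$ does not depend on $z$.
\end{lemma}
\begin{proof}
Let $\UU$ be an open cover of $X$, let $w\in Z$, and let
$\varphi(w)\in V\in\UU$. Choose a path-connected neighborhood $W$ of $w$ with
$\varphi(W)\subset V$. For $z\in W$ we have $a_z=a_w[\delta]$, where $\delta$ is
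a path in $V$. By \eqref{Whiskers}, \emph{every} path $\gamma$ in $V$ from
$\varphi(w)$ to $\varphi(z)$ satisfies
$H_\UU\, g_wa_w[\gamma]=H_\UU\, g_wa_z$. Thus, for $z\in W$,
$$f(z)\in B(f(w),\UU,V)\iff H_\UU\, g_za_z=H_\UU\, g_wa_z
\iff H_\UU\, g_z=H_\UU\, g_w .$$
Consequently, $f$ is continuous if and only if $z\mapsto H_\UU\, g_z$ is locally
constant for every $\UU$. As $Z$ is connected, that means
$g_zg_w^{-1}\in H_\UU$ for all $z,w\in Z$ and all $\UU$. By \eqref{Closure}, this
says $g_zg_w^{-1}\in\overline H$ for all $z,w\in Z$.
\end{proof}

Taking $(Z,z_0)=(I,0)$ and $g_0=1$ we get:

\begin{corollary}\label{AllLifts}
If $\alpha$ is a path starting at $x_0$, then its continuous lifts starting at
$\widetilde x_0$ are exactly the functions $t\mapsto Hg_t[\alpha_t]$, where
$g_0=1$ and the elements $g_t\in\overline H$, $t>0$, are arbitrary.
\end{corollary}

\begin{proposition}\label{PiOne}
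The homomorphism
$\pi_1(p_H)\colon\pi_1(\widetilde X_H,\widetilde x_0)\to\pi_1(X,x_0)$ is a
monomorphism with image $\overline H$.
\end{proposition}
\begin{proof}
By \ref{AllLifts}, the lifts of a loop $\alpha$ end at the points $Hg[\alpha]$,
$g\in\overline H$. The base-point $H$ is among them if and only if
$[\alpha]\in\overline H$. That identifies the image.

Suppose $f\colon (S^1,1)\to(\widetilde X_H,\widetilde x_0)$ is a map and
$p_H\circ f$ extends to $\varphi\colon D^2\to X$. Applying \ref{AllLifts} to the
path $t\mapsto f(e^{2\pi it})$ we can write $f(z)=Hg_za_z$ with
$g_z\in\overline H$ for $z\in S^1$. Put $g_z=1$ for $|z|<1$. By \ref{MainLemma}
the same formula extends $f$ continuously over $D^2$.
\end{proof}

\begin{theorem}\label{MainTheorem}
If $(X,x_0)$ is a pointed topological space and $H$ is any subgroup of
$\pi_1(X,x_0)$, then the following conditions are equivalent:
\begin{itemize}
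\item[a.] $p_H\colon(\widetilde X_H,\widetilde x_0)\to(X,x_0)$ has the unique
path lifting property,
\item[b.] $H$ is closed in $\pi_1(X,x_0)$,
\item[c.] $\pi_1(p_H)$ is a monomorphism with image $H$.
\end{itemize}
\end{theorem}
\begin{proof}
a)$\equiv$b). The lifts listed in \ref{AllLifts} all equal the standard one if
and only if $Hg=H$ for every $g\in\overline H$, that is, $\overline H=H$.

b)$\equiv$c) is immediate from \ref{PiOne}.
\end{proof}

The relative version, obtained in \cite[4.3, 4.5]{BDLM} for normal $G$, can be
read off in the same way.

\begin{corollary}
If $G\subset H$ are any subgroups of $\pi_1(X,x_0)$, then the following
conditions are equivalent:
\begin{itemize}
\item[a.] Two paths in $\widetilde X_G$ with the same origin and the same
projection to $\widetilde X_H$ are equal,
\item[b.] $G$ is closed in $H$, that is, $\overline G\cap H=G$.
\end{itemize}
\end{corollary}
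\begin{proof}
After preceding both paths by a standard lift, we may assume in a) that they
start at the base-point. By \ref{AllLifts} the pairs in question are then
$Gg_t[\alpha_t]$ and $Gg'_t[\alpha_t]$, where $g_0=g'_0=1$, the other
$g_t,g'_t$ lie in $\overline G$, and $g'_tg_t^{-1}\in H$. The two paths are
equal when $g'_tg_t^{-1}\in G$ for all $t$, and this holds for all such pairs if
and only if $\overline G\cap H=G$.
\end{proof}

\section{Closed subgroups and Peano covering maps}\label{SECTION Peano}

The purpose of the criterion in \cite{BDLM} is to produce generalized coverings
with locally path-connected domain. Let us carry out that application for all
closed subgroups.

Denote by $\widehat X_H$ the set $\widetilde X_H$ with Spanier's topology. Its
basis consists of the sets
$B(Ha,V)=\{Ha[\gamma]\mid\gamma\text{ is a path in }V\text{ starting at }a(1)\}$,
where $V$ is an open neighborhood of $a(1)$. We write
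$\widehat p_H\colon\widehat X_H\to X$ for the endpoint projection.

\begin{definition}[{\cite[6.1 and the comment after it]{BDLM}}]
A Serre fibration $q\colon Y\to X$ is a {\bf Peano covering map} if a path in
$Y$ is determined by its origin and its projection, and the path components of
the sets $q^{-1}(V)$, $V$ open in $X$, form a basis of $Y$.
\end{definition}

The next result is \cite[7.5, 7.6]{BDLM}; see also \cite{Dyd} and
\cite[Section 5]{Bra}. The argument is the usual one, and we include it to keep
the application self-contained.

\begin{proposition}\label{PeanoProp}
If $X$ is path-connected, then the following conditions are equivalent:
\begin{itemize}
\item[a.] $\widehat p_H$ has the unique path lifting property,
\item[b.] The image of $\pi_1(\widehat p_H)$ is $H$,
\item[c.] $\widehat p_H$ is a Peano covering map,
\item[d.] $H$ is the image of $\pi_1(q)$ for a Peano covering map
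$q\colon(Y,y_0)\to(X,x_0)$ with $Y$ path-connected.
\end{itemize}
Moreover, any $q$ as in d) is equivalent to $\widehat p_H$.
\end{proposition}
\begin{proof}
Let $\varphi$ be a map from a cube to $X$ with $\varphi(z_0)=a(1)$. Its standard
lift through $Ha$ is $f(z)=Ha[\varphi\circ\omega]$, where $\omega$ joins $z_0$ to
$z$. It sends a path-connected neighborhood of $w$ in $\varphi^{-1}(V)$ into
$B(f(w),V)$, so it is continuous. In particular $\widehat X_H$ and the sets
$B(Ha,V)$ are path-connected. The latter are open and partition
$\widehat p_H^{\,-1}(V)$, so they are its path components.

a)$\implies$b). All lifts are standard, and the standard lift of a loop $\alpha$
is a loop exactly when $[\alpha]\in H$.

b)$\implies$a). Suppose a lift $f$ of $\alpha$ goes from the base-point to
$H[\beta]$. Returning along the standard lift of $\beta$ gives a loop, so
$[\alpha][\beta]^{-1}\in H$ and $f(1)=H[\alpha]$. Apply this to all initial
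segments of $f$.

a)$\implies$c). As $\widehat X_H$ is path-connected, path lifts are unique from
every origin. Hence a lift of $\varphi\colon I^n\times I\to X$ given on
$I^n\times\{0\}$ is the restriction of the standard lift of $\varphi$ that agrees
with it at one point.

c)$\implies$d). Clearly c) implies a), hence b). Take $q=\widehat p_H$.

d)$\implies$c). Since $q$ lifts homotopies and lifts paths uniquely, the lifts of
$\alpha$ and $\beta$ from $y_0$ end at the same point if and only if
$H[\alpha]=H[\beta]$. Sending $H[\alpha]$ to that endpoint is therefore a
bijection $h\colon\widehat X_H\to Y$ over $X$. It carries $B(Ha,V)$ onto the path
component of $h(Ha)$ in $q^{-1}(V)$. Thus it carries a basis onto a basis and is
a homeomorphism.
\end{proof}

\begin{corollary}\label{ClosedArePeano}
If $X$ is path-connected and $H$ is closed in the lasso topology, then
$\widehat p_H$ is a Peano covering map and the image of $\pi_1(\widehat p_H)$ is
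$H$.
\end{corollary}
\begin{proof}
Since $B(Ha,V)\subset B(Ha,\UU,V)$, every path in $\widehat X_H$ is a path in
$\widetilde X_H$. By \ref{MainTheorem} all lifts from the base-point are
standard, so \ref{PeanoProp} applies.
\end{proof}

For normal $H$, Corollary \ref{ClosedArePeano} is \cite[7.8]{BDLM}. For locally
path-connected $X$ it also follows from a result of Brazas and Fabel
\cite[Theorem 11]{BraFab} on subgroups closed in the quotient topology.

\end{document}
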